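\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{remarks}{Remarks}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{The rate of normal approximation of the maximum likelihood estimator under Cram\'er's conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cram\'er's regularity conditions give the asymptotic normality of the maximum likelihood estimator (MLE). Known error bounds of order $n^{-1/2}$ ask for more: higher moments of the second and third derivatives of the log-likelihood, moments of the estimator, or convexity. We show that none of this is needed. Under Cram\'er's conditions we prove a non-uniform bound with Gaussian decay and absolute constants, which is of order $n^{-1/2}$ when the score has a third moment. We also prove the converse. For $0<\gamma\le1$, the MLE converges to normality at rate $n^{-\gamma/2}$, in Kolmogorov or bounded Wasserstein distance, if and only if the score does and the MLE is consistent at that rate. The uniform upper bound extends to vector parameters and convex sets.

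\medskip\noindent
\emph{Keywords:} Berry--Esseen bound; maximum likelihood estimator; necessary and sufficient conditions; normal approximation
\end{abstract}

\section{Introduction}

This paper determines how fast the distribution of the maximum likelihood estimator (MLE) approaches the normal distribution when only the textbook conditions for asymptotic normality are assumed. The observations are independent and identically distributed (i.i.d.), and may be discrete or continuous. No formula for the MLE is needed, and the likelihood may have several local maxima.

We use the following notation. The variables $X,X_1,X_2,\dots$ are i.i.d.\ with density $f(x|\theta_0)$, where, except in Section~\ref{sec:multi}, $\theta_0$ lies in an open interval $\Theta$. We write $l(\theta;x)=\log f(x|\theta)$ and $l(\theta;\mathbf X)=\sum_{j\le n}l(\theta;X_j)$, and primes denote derivatives in $\theta$. The MLE $\hat\theta_n$ is a measurable maximiser of $l(\cdot;\mathbf X)$, which we assume to exist. The regularity conditions go back to Cram\'er \cite{Cramer}, and we label them as in Anastasiou and Reinert \cite{AR}:
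\begin{itemize}
\item[(R2)] the densities have a common support and are three times continuously differentiable in $\theta$, and at $\theta_0$ the functions $f',f'',f'''$ are integrable with integral zero;
\item[(R3)] for some $\varepsilon>0$ with $[\theta_0-\varepsilon,\theta_0+\varepsilon]\subset\Theta$, we have $|l'''(\theta;x)|\le M(x)$ on this interval, with $\E M(X)<\infty$;
\item[(R4)] the Fisher information $i_0=\E\, l'(\theta_0;X)^2$ is positive and finite.
\end{itemize}
Condition (R1) of \cite{AR}, identifiability, will not be used. The standing assumptions of \cite{AR} also imply unimodality:
\begin{itemize}
\item[(U)] $l'(\cdot;\mathbf X)$ is positive to the left of $\hat\theta_n$ and negative to the right of it.
\end{itemize}
We assume (U) only where we say so. Put
\[
S=\frac{l'(\theta_0;X)}{i_0^{1/2}},\quad V=\frac{l''(\theta_0;X)}{i_0},\quad \bar M=\frac{M(X)}{i_0^{3/2}},\quad \beta=\E|S|^3,\quad\mu=\E\bar M,
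\]
so that $\E S=0$, $\E S^2=1$ and $\E V=-1$. The standardised MLE and score are
\[
T_n=\sqrt{ni_0}\,(\hat\theta_n-\theta_0),\qquad W_n=l'(\theta_0;\mathbf X)/\sqrt{ni_0}.
\]
Let $Z$ be standard normal, with distribution function $\Phi$ and density $\phi$. We write $d_K$ for the Kolmogorov distance and $d_W$ for the Wasserstein distance. The bounded Wasserstein distance $d_{bW}$ is defined by the test functions $H=\{h:\|h\|_\infty+\|h\|_{\rm Lip}\le1\}$. Our starting point is the following result.

\begin{theorem}[Anastasiou and Reinert \cite{AR}, Theorem 2.1]\label{thm:AR}
Assume \textup{(R1)--(R4)}, that the MLE is unique, and that $\beta$ and $\E(\hat\theta_n-\theta_0)^4$ are finite. Let $G=\{|\hat\theta_n-\theta_0|\le\varepsilon\}$ and $R_2=(\hat\theta_n-\theta_0)(l''(\theta_0;\mathbf X)+ni_0)$. Then
\begin{align*}
d_{bW}(T_n,Z)\le{}&\frac{2+\beta}{\sqrt n}+\frac{2\E(\hat\theta_n-\theta_0)^2}{\varepsilon^2}+\frac{\E[|R_2|\mid G]}{\sqrt{ni_0}}\\
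&+\frac1{2\sqrt{ni_0}}\Big(\E\Big[\sup_{|\theta-\theta_0|\le\varepsilon}l'''(\theta;\mathbf X)^2\Bigm| G\Big]\,\E(\hat\theta_n-\theta_0)^4\Big)^{1/2}.
\end{align*}
\end{theorem}

The last two terms need not be of order $n^{-1/2}$, since they call for second moments of $V$ and $M$ as well as moments of the MLE. Other results have similar requirements. The first bounds of order $n^{-1/2}$ for $d_K$ are due to Michel and Pfanzagl \cite{MP} and Pfanzagl \cite{Pf}, under stronger regularity conditions. Bentkus, Bloznelis and G\"otze \cite{BBG} treat $M$-estimators, including non-smooth ones, under a convexity assumption. Anastasiou and Ley \cite{AL} treat MLEs that are smooth functions of a sum.

The closest result to ours is that of Pinelis \cite{Pinelis}. If $S$, $V$ and $M$ all have finite third moments, he obtains the order $n^{-1/2}$ in $d_K$ and a non-uniform bound $Cn^{-1/2}|z|^{-3}$, both up to the probability that $\hat\theta_n$ leaves a fixed neighbourhood of $\theta_0$. Anastasiou and Gaunt \cite{AG} bound $d_W$, also for vector parameters, using the variance of $V$ and moments of the MLE. Shao and Zhang \cite{SZ} reach the order $n^{-1/2}$ over convex sets for vector $M$-estimators, using moments of orders four to nine.

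For the score, the question of rates has a complete answer.

\begin{theorem}[Ibragimov \cite{Ibr}]\label{thm:Ibr}
Let $0<\gamma\le1$. Then $d_K(W_n,Z)=O(n^{-\gamma/2})$ if and only if, as $x\to\infty$,
\begin{equation}\label{eq:Ibr}
\E[S^2;|S|>x]=O(x^{-\gamma})\quad\text{and, when }\gamma=1,\quad \E[S^3;|S|\le x]=O(1).
\end{equation}
\end{theorem}

We show that the same condition is necessary and sufficient for the MLE, apart from a consistency requirement that is automatic under (U). In particular, $\beta<\infty$ is enough for the order $n^{-1/2}$. The reason is that the identity $\int f(x|\theta)\dd x=1$ forces the tails of $V$ to be no heavier than those of $S^2$, up to the effect of $M$. The MLE therefore behaves like a self-normalised sum. For Student's statistic and self-normalised sums, the analogous results are due to Bentkus and G\"otze \cite{BG}, Wang and Jing \cite{WJ} and Hall and Wang \cite{HW}.

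Besides Taylor expansion and exponential tilting, we use two classical inequalities; see Petrov \cite[Chapter V]{Petrov} and Bennett \cite{Bennett}.

\begin{lemma}\label{lem:tools}
\textup{(a)} Let $F$ be a distribution function, and let $G$ be the distribution function of a finite signed measure of total mass one whose density is bounded by $D$. Let $\hat F,\hat G$ be their Fourier--Stieltjes transforms. For all $r>0$, with an absolute constant $C$,
\[
\sup|F-G|\le C\int_{-r}^r\frac{|\hat F(\xi)-\hat G(\xi)|}{|\xi|}\dd\xi+\frac{CD}{r}.
\]
\textup{(b)} If $\xi_j\le1/8$ are independent and centred, with total variance $\sigma^2$, then $\Prob(\sum\xi_j\ge1/4)\le(32e\sigma^2)^2$.
\end{lemma}

Section~\ref{sec:upper} contains the upper bounds and Section~\ref{sec:converse} the converse. Section~\ref{sec:examples} gives two examples, one of which shows that \eqref{eq:Ibr} does not follow from the regularity conditions. Section~\ref{sec:multi} treats vector parameters. Two lemmas are proved in the Appendix.

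\section{Upper bounds on the distance to normal}\label{sec:upper}

In this section $C$ and $c$ denote positive absolute constants, which may change from line to line.

\subsection{A non-uniform bound}

Let $\psi(y)=\min(y^2,|y|)$, and note that $\psi(x+y)\le4\psi(x)+4\psi(y)$. For $t>0$ put
\[
\omega(t)=t^{-2}\E\psi(t^2S^2)=\E[S^2\min(t^2S^2,1)],\qquad \tau(t)=t\,\big|\E[S^3;|tS|\le1]\big|.
\]
The quantity
\[
\delta_n=\omega(n^{-1/2})+\tau(n^{-1/2})
\]
is the classical measure of the rate of convergence for sums; see Hall \cite{Hall}. Integration by parts shows that \eqref{eq:Ibr} is equivalent to $\delta_n=O(n^{-\gamma/2})$. The function $\omega$ is non-decreasing, tends to zero at zero, and satisfies $\omega(kt)\le k^2\omega(t)$ for $k\ge1$. We may therefore fix $\eta$ with
\begin{equation}\label{eq:eta}
0<\eta\le\varepsilon\sqrt{i_0},\qquad \omega(\eta)+\eta\mu\le1/8.
\end{equation}
Since $\omega(1)\ge3/4$, we have $\eta<1$. Finally, let
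\[
R=\eta\sqrt n,\qquad \Delta=\Delta_n=\delta_n+1/R,\qquad p_n=\Prob(|T_n|>R)=\Prob\big(|\hat\theta_n-\theta_0|>\eta/\sqrt{i_0}\big).
\]

\begin{theorem}\label{thm:main}
Assume \textup{(R2)--(R4)}. For all $n\ge1$ and $z\in\mathbb R$,
\[
|\Prob(T_n\le z)-\Phi(z)|\le C\Delta_ne^{-cz^2}+p_n.
\]
Moreover,
\[
d_{bW}(T_n,Z)\le C\Delta_n+2p_n,\qquad d_W(T_n,Z)\le C\Delta_n+2\E[|T_n|;|T_n|>R].
\]
Under \textup{(U)}, $p_n\le2e^{-c\eta^2n}$.
\end{theorem}

\begin{corollary}\label{cor:main}
Assume \textup{(R2)--(R4)} and $\beta<\infty$, and take $\eta=\min\{\varepsilon\sqrt{i_0},1/(8\beta+8\mu)\}$. Then
\[
\max\{d_K(T_n,Z),d_{bW}(T_n,Z)\}\le\frac C{\sqrt n}\Big(\beta+\mu+\frac1{\varepsilon\sqrt{i_0}}\Big)+2p_n.
\]
Under \textup{(U)} the last term can be omitted.
\end{corollary}

\begin{proof}
Both $\omega(t)$ and $\tau(t)$ are at most $t\beta$, and $e^{-cR^2}\le C/R$.
\end{proof}

The proof of the theorem rests on three lemmas. The first concerns a single observation. For $|t|\le\varepsilon\sqrt{i_0}$ let
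\[
D(t)=l(\theta_0+t/\sqrt{i_0};X)-l(\theta_0;X),\qquad y_t=\tfrac12t^2V-\tfrac16|t|^3\bar M.
\]
Then $\E e^{D(t)}=1$ and $0\le D(t)-tS-y_t\le|t|^3\bar M/3$.

\begin{lemma}\label{lem:one}
Let $0<|t|\le\eta$ and $\bar\omega(t)=\omega(|t|)+|t|\mu$. Then
\begin{itemize}
\item[\textup{(a)}] $\E\psi(y_t)\le e\,t^2\bar\omega(t)$;
\item[\textup{(b)}] $\E[e^{D(t)};A]\le2\E[1+|y_t|+t^2S^2;A]+t^2\bar\omega(t)$ for every event $A$;
\item[\textup{(c)}] $\E e^{D(t)/2}\le e^{-ct^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $y=y_t$, $s=t^2S^2$ and $g(y)=e^y-1-y$, so that $g\ge\psi/e$. Put
\[
\Xi=\tfrac12\big(e^{D(t)}+e^{D(-t)}\big)-1-y-\tfrac12s+\tfrac12\psi(s).
\]
Since $\E V=-\E S^2$, we have $\E\Xi=|t|^3\mu/6+t^2\omega(|t|)/2\le t^2\bar\omega(t)/2$. The first term of $\Xi$ is at least $e^y\cosh(tS)\ge e^y(1+s/2)$. Maximising over $y$ shows that
\[
s(1-e^y)-g(y)\le s-\log(1+s)\le\psi(s).
\]
Hence
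\[
\Xi\ge g(y)-\tfrac12s(1-e^y)+\tfrac12\psi(s)\ge\tfrac12g(y)\ge0.
\]
This gives (a). It also gives (b), because $e^{D(t)}\le2(\Xi+1+|y|+s)$.

For (c), the functional $\|Y\|_*=(\E\min(Y^2,1))^{1/2}$ satisfies the triangle inequality. By \eqref{eq:eta} and (a),
\[
\|D(t)\|_*\ge\|tS\|_*-\|y\|_*-\big\||t|^3\bar M/3\big\|_*\ge|t|\big(\sqrt{7/8}-\sqrt{e/8}-\sqrt{1/24}\big)\ge|t|/7.
\]
Finally, $1-\E e^{D(t)/2}=\frac12\E(e^{D(t)/2}-1)^2\ge c\|D(t)\|_*^2$.
\end{proof}

We now pass to the local scale. Put
\[
a=S/\sqrt n,\quad b=V/n,\quad m=\bar M/n^{3/2},\quad \lambda(u)=D(u/\sqrt n),\quad \rho=\psi(a^2)+\psi(b)+m.
\]
Thus $\lambda'(0)=a$, $\lambda''(0)=b$ and $|\lambda'''|\le m$. A subscript $j$ refers to the observation $X_j$, and
\[
\Lambda=\sum_{j\le n}\lambda_j,\qquad B=\sum_{j\le n}b_j,\qquad\Sigma=\sum_{j\le n}m_j.
\]
Let $T^*$ be a measurable maximiser of $\Lambda$ over $[-R,R]$ that equals $T_n$ when $|T_n|\le R$. For $k\ge1$, let $A_k$ be the set of observations with $\rho\le(16k)^{-4}$. On $A_k$,
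\[
|a|\le(16k)^{-1},\qquad|b|\le(16k)^{-2},\qquad m\le(16k)^{-4}.
\]
Let $N_k$ be the event that some $X_j$ lies outside $A_k$. We write $x=O_k(y)$ if $|x|\le Ck^Cy$.

In the next two lemmas we assume $R\ge1$. Then $n\ge2$, $n^{-1/2}\le\Delta\le3$ and $\bar\omega(n^{-1/2})\le\Delta$.

\begin{lemma}\label{lem:moments}
For $k\ge1$ and $|u|\le\min(k,R)$,
\begin{gather}
n\E\rho\le C\Delta,\qquad n\E[1+a^2+|b|+m+e^{\lambda(u)};A_k^c]=O_k(\Delta),\label{eq:big}\\
n\E[a^3;A_k]=O_k(\Delta),\qquad n\E[ab;A_k]=O_k(\Delta).\label{eq:cross}
\end{gather}
\end{lemma}

\begin{proof}
For $t=n^{-1/2}$ we have $b=2y_t+m/3$, so Lemma~\ref{lem:one}(a) gives $n\E\rho\le C\Delta$. Outside $A_k$,
\[
1+a^2+|b|+m\le3+\rho\le Ck^4\rho.
\]
Together with Lemma~\ref{lem:one}(b) for $t=u/\sqrt n$, this gives \eqref{eq:big}. The first part of \eqref{eq:cross} follows, because $n\E[a^3;A_k]$ differs from $n\E[a^3;|a|\le1]$ by at most $n\Prob(A_k^c)$.

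The variable $e^{\lambda(1)}-1-a-(a^2+b)/2$ has mean zero. On $A_k$ it equals $(a^3+3ab)/6+O(\rho)$, and by \eqref{eq:big} its mean over $A_k^c$ is $O_k(\Delta/n)$. Hence $n\E[a^3+3ab;A_k]=O_k(\Delta)$.
\end{proof}

Bounding the tails of the MLE by a fractional moment of the likelihood ratio is the method of Ibragimov and Has'minskii \cite{IH}; see Barnes and Dytso \cite{BD} for recent sub-Gaussian bounds. We need a version that keeps track of a single large observation.

\begin{lemma}\label{lem:tails}
For integers $k\ge1$ let $\mathcal S_k=\{k-1\le|T^*|<k\}$. Then
\[
\Prob(\mathcal S_k)\le Ce^{-ck^2},\qquad\Prob(\mathcal S_k\cap N_k)\le C\Delta e^{-ck^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $k\le R+1$. By Markov's inequality and Lemma~\ref{lem:one}(c),
\begin{equation}\label{eq:boundary}
\Prob(\Lambda(R)\ge0)+\Prob(\Lambda(-R)\ge0)\le2e^{-cR^2}.
\end{equation}
The event $\{|T^*|=R\}$ therefore has probability at most $C\Delta e^{-ck^2}$, and we discard it. Then $\Lambda'(T^*)=0$ and $\Lambda(T^*)\ge0$.

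On $I_k=\{u:k-2\le|u|\le\min(k,R)\}$ we have $|\Lambda''|\le\kappa:=1+|B|+k\Sigma$. If $\mathcal S_k$ occurs, $I_k$ contains an interval of length $\kappa^{-1/2}$ with endpoint $T^*$, and $\Lambda\ge-1/2$ on that interval. Hence
\begin{equation}\label{eq:shell}
\one_{\mathcal S_k}\le C\int_{I_k}\kappa^{1/2}e^{\Lambda(u)/4}\dd u.
\end{equation}
We have $\E|B+1|\le(n\E[b^2;|b|\le1])^{1/2}+2n\E[|b|;|b|>1]\le C$, so $\E\kappa\le Ck$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:one}(c), the integrand in \eqref{eq:shell} has mean at most $Ck^{1/2}e^{-cu^2}$. This proves the first bound.

Let $\kappa_-$ and $\Lambda_-$ be formed without $X_1$. Then $\kappa\le\kappa_-(1+|b_1|+km_1)$, and by independence and \eqref{eq:big},
\[
\E[\kappa^{1/2}e^{\Lambda(u)/4};X_1\notin A_k]\le\E[\kappa_-^{1/2}e^{\Lambda_-(u)/4}]\;\E[2+|b|+km+e^{\lambda(u)};A_k^c]=O_k(e^{-cu^2}\Delta/n).
\]
Summing over the $n$ observations and using \eqref{eq:shell} gives the second bound.
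\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (U), the event $\{|T_n|>R\}$ implies $\Lambda(R)\ge0$ or $\Lambda(-R)\ge0$. The bound on $p_n$ thus follows from \eqref{eq:boundary}, which holds for every $R$. The other statements follow from
\begin{equation}\label{eq:local}
|\Prob(T^*>z)-(1-\Phi(z))|\le C\Delta e^{-cz^2},
\end{equation}
because $T^*=T_n$ unless $|T_n|>R$, in which case $|T^*-T_n|\le2|T_n|$. By reflection it suffices to treat $z\ge0$. If $R<1$, then \eqref{eq:local} is trivial, so let $R\ge1$.

Lemma~\ref{lem:tails} gives $\Prob(|T^*|\ge z)\le Ce^{-2c_1z^2}$ for some $c_1\le1/4$. Hence \eqref{eq:local} holds if $e^{-c_1z^2}\le\Delta$, and also if $\Delta$ exceeds a given absolute constant. We may thus assume that $\Delta$ is small and that
\[
z<L:=(c_1^{-1}\log(1/\Delta))^{1/2}.
\]
Then $\Prob(|T^*|\ge L)\le C\Delta^2$ and $L+1<R$, and every term $O_k(\Delta)$ with $k\le L+1$ is as small as we wish. Errors of size $L^C\Delta^2\le C\Delta e^{-c_1z^2/2}$ are admissible. Let $k_0=\lfloor z\rfloor+1$ and
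\[
\mathcal E=\{\Lambda'(z)>0\}\cap N_{k_0}^c.
\]

\emph{Step 1: Reduction to a sum.} On $\mathcal C_k=\{B\le-1/2,\ k\Sigma\le1/4\}$, the function $\Lambda$ is strictly concave on $[-k,k]\cap[-R,R]$. On $N_k^c\cap\{k\Sigma>1/4\}$ we have $k^2\sum_{i\ne j}m_im_j\ge k\Sigma(k\Sigma-1/16)\ge3/64$. Therefore
\begin{equation}\label{eq:pairs}
\Prob(N_k^c,\ k\Sigma>1/4)\le22k^2\mu^2/n.
\end{equation}
For $k\le L+1$, \eqref{eq:big} gives $n\E[b;A_k]\le-3/4$ and $n\E[b^2;A_k]\le C\Delta$. By Lemma~\ref{lem:tools}(b), $\Prob(N_k^c,\ B>-1/2)\le C\Delta^2$. Thus $\Prob(N_k^c\cap\mathcal C_k^c)\le Ck^2\Delta^2$.

Put $k^*=\max(k_0,\lfloor|T^*|\rfloor+1)$. On $N_{k^*}^c\cap\mathcal C_{k^*}$ the events $\{T^*>z\}$ and $\mathcal E$ coincide. On $N_{k^*}\cap\{|T^*|<k_0-1\}$ neither of them occurs. Their symmetric difference therefore has probability at most
\[
\Prob(|T^*|\ge L)+\sum_{k\le L+1}\Prob(N_k^c\cap\mathcal C_k^c)+\sum_{k\ge k_0}\Prob(\mathcal S_k\cap N_k)\le C\Delta e^{-cz^2}.
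\]

\emph{Step 2: Tilting.} Let $k=k_0$, $A=A_k$ and $Y=\lambda'(z)=a+zb+O(z^2m)$. On $A$ we have $|Y|\le1$ and $|zY|\le1$. By Lemma~\ref{lem:moments}, the six quantities
\[
n\Prob(A^c),\quad n\E[Y;A]+z,\quad n\E[Y^2;A]-1,\quad n\E[Y^3;A],\quad n\E[Y^4;A],\quad n\E[(Y-a)^2;A]
\]
are $O_k(\Delta)$. Put $\varphi=\E[e^{zY};A]$, and let $\tilde\E$ denote expectation with the density $e^{zY}\one_A/\varphi$. Expanding $e^{zY}$ gives
\[
\varphi^n=e^{-z^2/2}(1+O_k(\Delta)),
\]
and shows that $n\tilde\E Y$, $n\tilde\E Y^2-1$, $n\tilde\E Y^3$ and $n\tilde\E Y^4$ are $O_k(\Delta)$. Hence $\chi(\xi)=\tilde\E e^{\ii\xi Y}$ satisfies
\begin{equation}\label{eq:chi}
n|\chi(\xi)-e^{-\xi^2/2n}|=O_k\big(\Delta(|\xi|+\xi^4)\big),\qquad|\chi(\xi)-1|\le(|\xi|+\xi^2)/n.
\end{equation}

If $|\xi a|\le1$, then $Y^2\one\{|\xi Y|\le3/2\}\ge a^2/4-(Y-a)^2$; to see this, distinguish whether or not $|Y-a|\le|a|/2$. For $|\xi|\le R$ we have $n\E[a^2;|\xi a|\le1]\ge1-\omega(\eta)\ge7/8$. Consequently,
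\[
1-\operatorname{Re}\chi(\xi)\ge c\xi^2\E[Y^2;A,|\xi Y|\le3/2]\ge c\xi^2/n.
\]
Since $|\chi|^2=1-2(1-\operatorname{Re}\chi)+|\chi-1|^2$, it follows that $|\chi(\xi)|\le e^{-c\xi^2/n}$ for $|\xi|\le cR$. In this range, \eqref{eq:chi} gives
\[
|\chi(\xi)^n-e^{-\xi^2/2}|=O_k\big(\Delta(|\xi|+\xi^4)e^{-c\xi^2}\big).
\]
By Lemma~\ref{lem:tools}(a), the distribution function $\tilde F$ of a sum of $n$ independent tilted copies of $Y$ satisfies $\sup|\tilde F-\Phi|=O_k(\Delta)$. Integration by parts now yields
\[
\Prob(\mathcal E)=\varphi^n\int_{(0,\infty)}e^{-zx}\dd\tilde F(x)=1-\Phi(z)+O_k(\Delta e^{-z^2/2}).
\]
Together with Step 1, this proves \eqref{eq:local}.
\end{proof}

\begin{remark}
(1) We have $p_n\le i_0\E(\hat\theta_n-\theta_0)^2/\eta^2$, so $p_n$ corresponds to the second term in Theorem~\ref{thm:AR}. The last two terms there are replaced by $C(\beta+\mu+1/(\varepsilon\sqrt{i_0}))/\sqrt n$.

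(2) Compared with \cite{Pinelis}, the conditions $\E|V|^3<\infty$ and $\E M^3<\infty$ have been removed, and the factor $|z|^{-3}$ has become $e^{-cz^2}$.

(3) The proof did not use the part of (R2) that concerns $f'''$. The usual way to verify that part is to show that $F=\sup_{|\theta-\theta_0|\le\varepsilon}|f'''(\cdot|\theta)|$ is integrable. In that case $\beta<\infty$ \emph{automatically}. Indeed, put $\bar F=F(X)/(i_0^{3/2}f(X|\theta_0))$ and $h=1/\max(|S|,|V|^{1/2})$, and suppose that $h\le\varepsilon\sqrt{i_0}$ and $h^3\bar M\le1$. On $[-1,1]$ the function $u\mapsto e^{D(hu)}$ is within $h^3\bar F/6$ of a quadratic polynomial. It is also within $Ch^3\bar M$ of a function $e^{xu+yu^2/2}$ with $\max(|x|,|y|)=1$. By compactness, such functions are at distance at least $c$ from the quadratic polynomials. In all cases, therefore, $|S|^3\le C(\bar M+\bar F)+(\varepsilon\sqrt{i_0})^{-3}$.
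\end{remark}

\subsection{A bound with numerical constants}

We have not evaluated the constants in Theorem~\ref{thm:main}. When (U) holds and $V$ has a variance, a short argument gives a numerical bound that involves neither moments of the MLE nor $\E M^2$.

\begin{proposition}\label{prop:num}
Under \textup{(R2)--(R4)} and \textup{(U)},
\[
d_{bW}(T_n,Z)\le\frac{3\beta+3\sqrt{\operatorname{Var}V}+8\mu}{\sqrt n}+\frac{18}{ni_0\varepsilon^2}.
\]
\end{proposition}

\begin{proof}
Let $y=\min(|T_n-W_n|,2)$. Goldstein \cite{Goldstein} proved that $d_W(W_n,Z)\le\beta/\sqrt n$, so $d_{bW}(T_n,Z)\le\beta/\sqrt n+\E y$. Since $\E(|W_n|+2)^2\le9$, the events $\{|W_n|+2>\varepsilon\sqrt{ni_0}\}$ and $\{\max_j|a_j|>1\}$ contribute at most $18/(ni_0\varepsilon^2)+2\beta/\sqrt n$ to $\E y$.

Outside these events, let $u$ be the point between $W_n$ and $T_n$ at distance $y$ from $W_n$. By (U), $(T_n-W_n)\Lambda'(u)\ge0$. Also $|\Lambda'(u)-(W_n-u)|\le|u||B+1|+u^2\Sigma/2$. Hence
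\[
y\le(|W_n|+2)|B+1|+\tfrac12(|W_n|+2)^2\Sigma.
\]
The first term has mean at most $3(\operatorname{Var}V/n)^{1/2}$. For the second, use
\[
\E[(|W_n|+2)^2m_j;|a_j|\le1]\le\E(|W_n-a_j|+3)^2\,\E m\le16\E m.\qedhere
\]
\end{proof}

\section{Necessary and sufficient conditions}\label{sec:converse}

From now on, constants may depend on the model.

\begin{theorem}\label{thm:converse}
Assume \textup{(R2)--(R4)}, fix $\eta$ as in \eqref{eq:eta}, and let $0<\gamma\le1$. The following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $d_K(T_n,Z)=O(n^{-\gamma/2})$;
\item[\textup{(b)}] $d_{bW}(T_n,Z)=O(n^{-\gamma/2})$;
\item[\textup{(c)}] condition \eqref{eq:Ibr} holds and $p_n=O(n^{-\gamma/2})$;
\item[\textup{(d)}] $d_K(W_n,Z)=O(n^{-\gamma/2})$ and $p_n=O(n^{-\gamma/2})$.
\end{itemize}
Under \textup{(U)}, the condition on $p_n$ always holds.
\end{theorem}

The difficulty is that heavy tails of $S$ and of $V$ might cancel in the distribution of the MLE. To exclude this, we evaluate the score at one parameter value and compare several sample sizes. We need two lemmas, which are proved in the Appendix. For $R>2$ put
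\[
G_n(z)=\Prob(\Lambda'(z)\le0),\qquad e_n=n\Prob(V>n/100)+\sup_{0\le z\le2}|\Prob(T^*\le z)-G_n(z)|.
\]

\begin{lemma}\label{lem:en}
There are $n_0$, $C$ and $c$ such that $e_n\le C(K^3n^{-1/2}+e^{-cK^2}\Delta_n)$ for all $n\ge n_0$ and $K\ge2$.
\end{lemma}

For $0<t\le\eta$ let $w=-tD'(t)$. Then $|w+tS+t^2V|\le t^3\bar M/2$ and $G_n(t\sqrt n)=\Prob(\sum_{j\le n}w_j\ge0)$. With $U=S^2+|V|$, define for $t>0$
\[
q(t)=t^{-2}\Prob(t^2U>1),\qquad\pi(t)=t^{-2}\E\min(t^4U^2,1),\qquad\Pi(t)=\pi(t)+\tau(t)+t.
\]
By dominated convergence, $\Pi(t)\to0$ as $t\to0$. Integrating the tail of $U$ gives
\begin{equation}\label{eq:qpi}
\pi(t)=4t^2\int_t^\infty\frac{q(x)}{x^3}\dd x,\qquad\omega(t)\le\pi(t)+2\int_0^t\frac{q(x)}x\dd x.
\end{equation}
Treating separately the event on which $t^2U$ and $t^3\bar M$ are both small, we also obtain
\begin{equation}\label{eq:w}
t^{-2}\E\min(w^4,1)=O(\pi+t),\qquad t^{-2}\big|\E[w^3;|w|\le1]\big|=\tau+O(\pi+t).
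\end{equation}
The next lemma is a leading term expansion of the kind developed by Hall \cite{Hall}.

\begin{lemma}\label{lem:leading}
There is a function $\zeta(t)\to1$ with the following property. As $t\to0$, uniformly over those $n$ for which $z=t\sqrt n$ lies in a given compact subset of $(0,\infty)$,
\begin{align*}
\frac{G_n(z)-\Phi(z)}{z\phi(z)}={}&t^{-2}\E\Big[\int_0^we^{-v-v^2/2z^2}\dd v-\Big(w-\frac{w^2}2\Big)\one\{|w|\le1\}\Big]\\
&+(\zeta(t)-1)(1+o(1))+o(\Pi(t))+O(t).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Theorems~\ref{thm:Ibr} and~\ref{thm:main}, it remains to derive (c) from (a) or (b). Let $d_n$ be the smaller of the two distances, and assume that $d_n=O(n^{-\gamma/2})$. We have
\[
p_n\le2d_n+\Prob(|Z|>R-1),\qquad\int_0^2|\Prob(T_n\le z)-\Phi(z)|\dd z\le3d_n.
\]
Hence $p_n=O(n^{-\gamma/2})$ and
\begin{equation}\label{eq:L1}
\int_0^2|G_n(z)-\Phi(z)|\dd z\le Cn^{-\gamma/2}+2e_n.
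\end{equation}
Steps 1--4 prove the following claim, in which $C$ does not depend on $A\ge1$ or on $\alpha\in[\gamma/2,\gamma]$:
\begin{equation}\label{eq:claim}
\text{if }e_n\le An^{-\alpha/2}\text{ for all }n\ge n_0,\quad\text{then }\Delta_n\le CAn^{-\alpha/2}\text{ for all }n.
\end{equation}

\emph{Step 1: Combining sample sizes.} Fix a continuous function $Q_0\ge0$, not identically zero, with support in $[e^{-8},e^{-9/2}]$. Let $0<\vartheta<1$, to be chosen later. By Weierstrass' theorem there is a polynomial $Q_1$ with
\[
|Q_1(x)-Q_0(x)|\le\vartheta x(1-x)^2\quad\text{on }[0,1].
\]
Let $J\ge2$ bound its degree. Constants that depend on $\vartheta$ are written $C_\vartheta$.

By \eqref{eq:L1}, for every large multiple $N$ of $J!$ there is a $z\in[1,2]$ with
\[
\sum_{j=1}^J\big|G_{N/j}(z/\sqrt j)-\Phi(z/\sqrt j)\big|\le C_\vartheta AN^{-\alpha/2}.
\]
Call $t=z/\sqrt N$ \emph{good}. Every interval $[s,3s]$ with $s$ small contains a good $t$. Here and below, the meaning of ``small'' does not depend on $A$ or $\alpha$.

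For a good $t$, apply Lemma~\ref{lem:leading} with $n=N/j$, $j=1,\dots,J$. The case $j=1$ and \eqref{eq:w} give $|\zeta-1|\le C\Pi+C_\vartheta At^\alpha$. Now let $Q(x)=\sum_{j=1}^Jc_jx^j$ be either $x(1-x)$ or $Q_1(x)$. In both cases $\sum_jc_j=0$. Taking the linear combination with coefficients $c_j$ therefore gives
\begin{equation}\label{eq:Q}
t^{-2}\Big|\E\int_0^we^{-v}Q(e^{-v^2/2z^2})\dd v\Big|\le o(\Pi)+C_\vartheta At^\alpha.
\end{equation}

\emph{Step 2: The two polynomials.} For $Q(x)=x(1-x)$, the integral in \eqref{eq:Q} is bounded, and it equals $w^3/(6z^2)+O(w^4)$ when $|w|\le1$. By \eqref{eq:w}, for small good $t$,
\begin{equation}\label{eq:Pi}
\tau(t)\le\Pi(t)\le C\pi(t)+C_\vartheta At^\alpha.
\end{equation}
For $Q=Q_1$, replacing $Q_1$ by $Q_0$ changes the integral by at most $C\vartheta\min(w^4,1)$. With $Q_0$ the integrand is non-negative and vanishes unless $3\le|v|\le8$, so the integral is at least $c\one\{w\ge8\}-C\one\{w<-3\}$. Using \eqref{eq:w} and \eqref{eq:Pi}, we obtain for small good $t$
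\begin{equation}\label{eq:w8}
t^{-2}\Prob(w\ge8)\le Ct^{-2}\Prob(w<-3)+C\vartheta\pi(t)+C_\vartheta At^\alpha.
\end{equation}

\emph{Step 3: Large values of $w$ are positive.} Since $f'''/f=l'''+3l'l''+(l')^3$, conditions (R2) and (R3) give $\E|S^3+3SV|<\infty$. When $V>-S^2/6$ we have $|S|^3\le2|S^3+3SV|$. Together with the hypothesis on $e_n$, this shows that
\[
\Omega=\{t^3\bar M>1\}\cup\{t^2V>1\}\cup\{|tS|>1,\ V>-S^2/6\}
\]
satisfies $t^{-2}\Prob(\Omega)\le CAt^\alpha$. Outside $\Omega$ there are two cases.
\begin{itemize}
\item If $V\le-S^2/6$, put $x=t^2|V|$. Then $x\ge t^2U/7$ and $w\ge x-\sqrt{6x}-1/2$.
\item Otherwise $|tS|\le1$ and $t^2V\le1$, and $w\ge-t^2V-3/2$.
\end{itemize}
In both cases $w\ge-3$, and $w\ge8$ whenever $t^2U>14^2$. Hence \eqref{eq:w8} yields
\[
q(t/14)\le C\vartheta\pi(t)+C_\vartheta At^\alpha.
\]

\emph{Step 4: Summing over scales.} For small $s$, choose a good $t\in[14s,42s]$. Then
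\[
q(s)\le9q(t/14),\qquad\pi(t)\le C\pi(s),\qquad\tau(s)\le\tau(t)+s^{-2}\Prob(t^2U>1)\le\tau(t)+C\pi(s).
\]
It follows that
\[
q(s)\le C_1\vartheta\pi(s)+C_\vartheta As^\alpha,\qquad\tau(s)\le C\pi(s)+C_\vartheta As^\alpha,
\]
where $C_1\ge1$ does not depend on $\vartheta$. As $q$ and $\tau$ are bounded, these inequalities hold for all $s>0$ after $C_\vartheta$ is enlarged.

Let $\bar q(s)=\sup_{x\ge s}x^{-\alpha}q(x)$, which is finite. By \eqref{eq:qpi}, $\pi(s)\le4s^\alpha\bar q(s)$, so $\bar q(s)\le4C_1\vartheta\bar q(s)+C_\vartheta A$. The choice $\vartheta=1/(8C_1)$ gives $q(s)\le CAs^\alpha$. The same bound follows for $\pi$ and $\tau$, and by \eqref{eq:qpi} for $\omega$. This proves \eqref{eq:claim}.

\emph{Step 5: Conclusion.} Lemma~\ref{lem:en} with $K=C\sqrt{\log n}$ gives $e_n=O(n^{-1/2}\log^{3/2}n)$. By \eqref{eq:claim}, $A_\alpha=\sup_nn^{\alpha/2}\Delta_n$ is finite for every $\alpha\in[\gamma/2,\gamma)$. Using Lemma~\ref{lem:en} with a fixed $K$, and \eqref{eq:claim} again, we get
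\[
A_\alpha\le C(K^3+e^{-cK^2}A_\alpha),
\]
with $C$ independent of $K$ and $\alpha$. A large $K$ shows that $A_\alpha$ is bounded in $\alpha$. Letting $\alpha\uparrow\gamma$ gives $\delta_n=O(n^{-\gamma/2})$, which is \eqref{eq:Ibr}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Normal observations with random precision}

Let $X=(\kappa,Y)$, where $\kappa>0$ has a known law with mean one, and $Y\sim\mathrm N(\theta,1/\kappa)$ given $\kappa$. Then $V=-\kappa$, $\mu=0$ and $\beta=\E|Z|^3\,\E\kappa^{3/2}$, and $\varepsilon$ is arbitrary. If $\E\kappa^{3/2}<\infty$, then (R2)--(R4) and (U) hold, and Corollary~\ref{cor:main} gives the bound $C\E\kappa^{3/2}/\sqrt n$ with an absolute constant.

Suppose that $\Prob(\kappa>x)\sim cx^{-p}$ with $3/2<p<2$. Then the results of \cite{Pinelis,AG,SZ} do not apply. The third term in Theorem~\ref{thm:AR} is $\E[|T_n||\bar\kappa_n-1|\mid G]$, where $\bar\kappa_n$ is the sample mean of the precisions. Given the precisions, $T_n\sim\mathrm N(0,1/\bar\kappa_n)$, and $n^{1-1/p}(\bar\kappa_n-1)$ has a stable limit. That term is therefore at least $cn^{1/p-1}$, which is of larger order than $n^{-1/2}$.

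\subsection{A regular model with a slow rate}

Fix $\nu\in(2,3]$ and define
\[
g_1(x)=e^{-x^2/6}\cosh x-1-x^2/3,\qquad g_0(x)=e^{-x^2/2}-1+x^2/2.
\]
We have $g_0\ge0$. Comparing power series, with $(2k+1)!\ge6^kk!$, shows that $g_1\le0$. Both functions are $O(\min(x^4,x^2))$. Hence there is a $p\in(0,1)$ such that $g=pg_1+(1-p)g_0$ satisfies
\[
\int_0^\infty g(x)x^{-1-\nu}\dd x=0.
\]
Let $r$ have density $\nu r^{-1-\nu}$ on $[1,\infty)$. Independently of $r$, let $(s,u)$ equal $(r,r^2/3)$, $(-r,r^2/3)$ or $(0,r^2)$ with probabilities $p/2$, $p/2$ and $1-p$. Call the resulting law $P_0$. By the choice of $p$,
\begin{equation}\label{eq:Z}
\mathcal Z(\theta):=\E_0e^{\theta s-\theta^2u/2}=1+\frac{\theta^2}2\E_0(s^2-u)-\nu\int_0^1g(\theta r)r^{-1-\nu}\dd r.
\end{equation}
The last term is an entire function of $\theta$ and is $O(\theta^4)$. For $\theta\in\mathbb R$, let one observation consist of $(s,u)$, drawn with density $e^{\theta s-\theta^2u/2}/\mathcal Z(\theta)$ with respect to $P_0$, and an independent $Y\sim\mathrm N(\theta,1/\kappa)$. Here $\kappa$ is a constant.

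The model is identifiable, and (R3) holds everywhere because $l'''=-(\log\mathcal Z)'''$. At $\theta\ne0$, (R2) follows by domination. At $\theta=0$, the first three derivatives of $e^{\theta s-\theta^2u/2}$ are $s$, $s^2-u$ and $s^3-3su=0$. By \eqref{eq:Z}, their means are the corresponding derivatives of $\mathcal Z$, so (R2) holds there too. Condition (R4) is clear.

For (U), note that $(\log\mathcal Z)''\ge-\E_\theta u\ge-\E_\theta r^2$. The last mean is bounded for $|\theta|\le3$. For $|\theta|\ge3$ it is at most $\E_0r^2$, because the law of $r$ is then tilted by a decreasing function. For large $\kappa$ the log-likelihood is thus strongly concave, and all the standing assumptions of \cite{AR} hold.

At $\theta_0=0$ the score $s+\kappa Y$ is symmetric, with tails of order $x^{-\nu}$. By Theorem~\ref{thm:converse}, $d_K(T_n,Z)$ and $d_{bW}(T_n,Z)$ are $O(n^{-\gamma/2})$ exactly when $\gamma\le\nu-2$. For $\nu<3$, this shows that the regularity conditions do not imply the rate $n^{-1/2}$. For $\nu=3$, that rate holds although $\beta=\infty$.

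\section{The multi-parameter case}\label{sec:multi}

Let $\Theta\subset\mathbb R^d$ be open. We read (R2) as a condition on all partial derivatives up to order three, and (R3) as a bound on the operator norm of the third derivative on a closed ball. After a linear change of parameter, the Fisher information at $\theta_0$ is the identity matrix $I$. Now $S$ is a vector, $V$ is a matrix and $T_n=\sqrt n(\hat\theta_n-\theta_0)$. Define $\omega$ with $|S|$ in place of $S$, and $\tau$ with the tensor $S^{\otimes3}$ in place of $S^3$. Then $\eta$, $R$, $\Delta_n$ and $p_n$ are as before. Let $Z\sim\mathrm N(0,I)$, and let $d_c$ be the supremum distance over convex sets.

\begin{theorem}\label{thm:multi}
Under \textup{(R2)--(R4)}, there is a constant $C$, independent of $n$, such that
\[
d_c(T_n,Z)+d_{bW}(T_n,Z)\le C(\Delta_n+p_n).
\]
In particular, both distances are $O(n^{-1/2}+p_n)$ if $\E|S|^3<\infty$.
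\end{theorem}

We condition on the large observations and use the others for smoothing. Hall and Wang \cite{HW} and Cai and Fang \cite{CF} use this device for self-normalised sums. We also need two published bounds. Let $W=\sum\xi_j$ have identity covariance, where the $\xi_j$ are centred functions of independent variables $X_j$, and let $T$ be a function of these variables. Suppose that $\Xi\ge0$ and that $|T-W|\le\Xi$ outside an event $\Omega$. If $\Xi^{(j)}$ is independent of $X_j$, then Shao and Zhang \cite[Corollary 2.2]{SZ} give
\begin{equation}\label{eq:SZ}
d_c(T,Z)\le259\sqrt d\sum_j\E|\xi_j|^3+2\E|W|\Xi+2\sum_j\E|\xi_j||\Xi-\Xi^{(j)}|+\Prob(\Omega).
\end{equation}
Bonis \cite{Bonis} shows that $d_W(W,Z)=O(n^{-1/2})$ when $W$ is a standardised sum of $n$ i.i.d.\ vectors with a finite fourth moment.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We may assume that $n$ is large. Write $T=T_n$ and $W=\sum a_j$.

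\emph{Step 1: Localisation.} Lemma~\ref{lem:one} applies along every line through $\theta_0$. Finitely many directions control the norm of $b$, so \eqref{eq:big} remains valid with $\rho=\psi(|a|^2)+\psi(|b|)+m$. By Chebyshev's and Markov's inequalities, the event $\mathcal G=\{|B+I|\le1/4,\ \Sigma\le1\}$ has probability $1-O(\Delta)$.

Suppose that $\mathcal G$ occurs, that $|T|\le R$, and that $k-1\le|T|<k$. On $\{|u|\le\min(k+1,R)\}$ the Hessian of $\Lambda$ has norm at most $k+3$. As in \eqref{eq:shell}, it follows that
\[
1\le Ck^{d/2}\int_{k-2\le|u|\le\min(k+1,R)}e^{\Lambda(u)/2}\dd u.
\]
Moreover, $\one\{k\Sigma>1/4\}\le\sum_j\min(1,4km_j)$, and by \eqref{eq:big}, $n\E[\min(1,4km)e^{\lambda(u)/2}]=O_k(\Delta)$ on the domain of integration. Using independence and Lemma~\ref{lem:one}(c), and summing over $k$, we get
\[
\Prob(\mathcal G,\ |T|\le R,\ |T|\Sigma>1/4)=O(\Delta).
\]
The likelihood equation gives $|W+BT|\le|T|^2\Sigma/2$ when $|T|\le R$. Hence, outside an event $\Omega$ of probability $O(\Delta)+p_n$,
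\begin{equation}\label{eq:bahadur}
|T|\le2|W|,\qquad|W+BT|\le2|W|^2\Sigma.
\end{equation}

\emph{Step 2: Truncation.} Enlarge $\Omega$ by $N_1$, and set $a,b,m$ equal to zero outside $A_1$. Then
\begin{equation}\label{eq:mom}
n\E a,\quad n\E aa^\top-I,\quad n\E b+I,\quad n\E a^{\otimes3},\quad n\E\, a\otimes b,\quad n\E(|a|^4+|b|^2+m)
\end{equation}
are all $O(\Delta)$. Only the fifth of these needs comment. By (R2) and (R3), $|v^\top S|\,|v^\top(SS^\top+3V)v|$ has a mean that is bounded over unit vectors $v$. By compactness, its average over $v$ is at least $c|S||SS^\top+3V|$. Hence $n\E|a||aa^\top+3b|=O(n^{-1/2})$, and the fifth bound follows from the fourth.

\emph{Step 3: Conditioning.} Fix a set $A_0$ of probability $p>0$ on which $S$, $V$ and $\bar M$ are bounded, and for which $\Gamma=\operatorname{Cov}(S\mid A_0)$ is non-singular. For large $n$, $A_0\subset A_1$. Let $\mathcal F$ record which observations lie in $A_0$ and the values of all the others, and let $N$ be the number in $A_0$.

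The pairs $\bar a_j=\E[a_j|\mathcal F]$, $\bar b_j=\E[b_j|\mathcal F]$ are i.i.d. They differ from $a_j,b_j$ only on $A_0$. Hence they satisfy \eqref{eq:mom}, except that $n\E\bar a\bar a^\top=I-p\Gamma+O(\Delta)$. Put
\[
w=\sum\bar a_j,\qquad J=-\sum\bar b_j,\qquad\sigma=n^{-1/2}+\sum m_j\one\{X_j\notin A_0\}.
\]
Given $\mathcal F$, both $W'=W-w$ and $B'=\sqrt n(B+J)$ are sums of $N$ i.i.d.\ centred terms bounded by $Cn^{-1/2}$, and $W'$ has covariance $N\Gamma/n$. Since $\Sigma\le C\sigma$, \eqref{eq:bahadur} gives, outside $\Omega$,
\[
|JT-w-W'|\le\Xi:=C\sigma(1+|w|^2+|W'|^2+|B'|^2).
\]

Let $h$ be the indicator of a convex set or a member of $H$. The $\mathcal F$-measurable event $\{N\ge pn/2,\ |J-I|\le1/2\}$ has probability $1-O(\Delta)$. On it we work conditionally on $\mathcal F$. For an indicator we apply \eqref{eq:SZ}, forming $\Xi^{(j)}$ by deleting the $j$th terms of $W'$ and $B'$. For $h\in H$ we apply Bonis' bound. In both cases, $\E[h(T)|\mathcal F]$ differs from the conditional mean of $h(J^{-1}(w+(N\Gamma/n)^{1/2}Z))$, with $Z$ independent of the sample, by at most
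\[
C\sigma(1+|w|^2)+2\Prob(\Omega|\mathcal F).
\]
By \eqref{eq:mom}, this has mean $O(\Delta+p_n)$. Replacing $N/n$ by $p$ costs $C\E|N/n-p|=O(n^{-1/2})$ in total variation. With $\phi_{p\Gamma}$ the density of $\mathrm N(0,p\Gamma)$, we obtain
\[
\E h(T)=\E[\Psi(w,J);|J-I|\le1/2]+O(\Delta+p_n),\qquad\Psi(w,J)=\det J\int h(x)\phi_{p\Gamma}(Jx-w)\dd x.
\]

\emph{Step 4: Expansion.} For $|J-I|\le1/2$, every derivative of $\Psi$ of order $r\le2$ in $J$ and at most four in $w$ is $O((1+|w|)^r)$, uniformly in $h$. With $\Psi_0=\Psi(\cdot,I)$ and $\Psi_1=\nabla_J\Psi(\cdot,I)$, we therefore have, for all $J$,
\[
\Psi(w,J)\one\{|J-I|\le1/2\}=\Psi_0(w)+\langle J-I,\Psi_1(w)\rangle+O\big(|J-I|^2(1+|w|^2)\big).
\]
Expanding the squares, and using $|\bar a|\le1$, $n\E|\bar a|^2\le C$ and the Cauchy--Schwarz inequality, shows that the last term has mean $O(n\E|\bar b|^2+\Delta^2)=O(\Delta)$.

For the middle term, write $J-I=-\sum\tilde b_j+O(\Delta)$ with $\tilde b_j=\bar b_j-\E\bar b$. Expanding $\Psi_1$ about $w-\bar a_j$ gives
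\[
|\E\langle\tilde b_j,\Psi_1(w)\rangle|\le C|\E\,\tilde b\otimes\bar a|+C\E|\tilde b||\bar a|^2=O(\Delta/n).
\]
Finally, replace the $\bar a_j$ one at a time by $\mathrm N(0,(I-p\Gamma)/n)$ vectors. A fourth order Taylor expansion and \eqref{eq:mom} give $\E\Psi_0(w)=\E h(Z)+O(\Delta)$.
\end{proof}

\begin{remarks}
The converse has been proved only for a scalar parameter and polynomial rates. The constant in Theorem~\ref{thm:multi} depends on the model, so that theorem says nothing about growing dimension, which \cite{AG,SZ} do address. The upper bounds use $\E e^{D(t)}=1$ in an essential way, and the proofs do not cover misspecified models or general $M$-estimators.
\end{remarks}

\appendix
\section*{Appendix: Proofs of two lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:en}]
Since $e_n\le100\E|V|+1$, we may assume that $K\le R$. If $b>1/100$ and $m\le K^{-3}$, then $X\notin A_K$ and $\max\{\lambda(K),\lambda(-K)\}\ge K^2/200-1/6$. By \eqref{eq:big},
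\[
n\Prob(b>1/100)\le K^3\mu/\sqrt n+CK^Ce^{-K^2/200}\Delta,
\]
which is of the required form. Taking $K=C\sqrt{\log n}$ shows in addition that $\Prob(V>x)=O(x^{-5/4})$.

Choose $L_0$ with $\E\max(V,-L_0)\le-3/4$, and put $\xi_j=\min\{\max(b_j,-L_0/n),1/100\}$. Then $n\E\xi_1\le-3/4$ and $n\E\xi_1^2=O(n^{-1/4})$. Also $B\le\sum\xi_j$ unless some $b_j$ exceeds $1/100$. By Lemma~\ref{lem:tools}(b),
\[
\Prob(B>-1/2)\le n\Prob(b>1/100)+O(n^{-1/2}).
\]

Let $k^*=\max(2,\lfloor|T^*|\rfloor+1)$. On $\mathcal C_{k^*}$, the events $\{T^*\le z\}$ and $\{\Lambda'(z)\le0\}$ coincide for $0\le z\le2$. It remains to bound $\Prob(k^*\Sigma>1/4)$. The values $k^*\le K$ contribute at most $4K\mu/\sqrt n$, by Markov's inequality. The values $k^*>C\sqrt{\log n}$ contribute $O(1/n)$, by Lemma~\ref{lem:tails}. By the same lemma and \eqref{eq:pairs}, the remaining values contribute at most
\[
\sum_{K<k\le C\sqrt{\log n}}\big(C\Delta e^{-ck^2}+22k^2\mu^2/n\big)\le C\Delta e^{-cK^2}+Cn^{-1/2}.\qedhere
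\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leading}]
Put
\[
\mu_t=t^{-2}\E[w;|w|\le1],\qquad\sigma_t^2=t^{-2}\E[w^2;|w|\le1],\qquad\zeta=\mu_t/\sigma_t.
\]
We have $w/t\to-S$, $\E w=t^2+O(t^3)$ and $\psi(w)\le Ct^2(U+\bar M)$. By dominated convergence, $t^{-2}\E[|w|;|w|>1]\to0$, $\mu_t\to1$ and $\sigma_t\to1$.

Write $\chi(\xi)=\E e^{\ii\xi w}=1+t^2(g(\xi)+r(\xi))$, where $g(\xi)=\ii\xi\mu_t-\xi^2\sigma_t^2/2$ and
\[
r(\xi)=t^{-2}\E\big[e^{\ii\xi w}-1-(\ii\xi w-\xi^2w^2/2)\one\{|w|\le1\}\big].
\]
By \eqref{eq:w} and the limits just noted,
\[
|r(\xi)|\le C\Pi(1+\xi^4),\qquad|r(\xi)|\le o(1)(|\xi|+\xi^4).
\]
Let $w'$ be an independent copy of $w$. For a large fixed $K$, Fatou's lemma gives $\E[(w-w')^2;|w-w'|<Kt]\ge ct^2$ for small $t$. Since $1-|\chi(\xi)|^2=\E[1-\cos\xi(w-w')]$, we get $|\chi(\xi)|\le e^{-ct^2\xi^2}$ for $|\xi|\le1/(Kt)$.

Let $\chi_0=e^{t^2g}$. Then $|\chi-\chi_0-t^2r|\le t^4|g|^2$ and $|1-\chi_0|\le t^2|g|$. Also
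\[
|\chi^n-\chi_0^n-n\chi_0^{n-1}(\chi-\chi_0)|\le n^2|\chi-\chi_0|^2\max(|\chi|,|\chi_0|)^{n-2}.
\]
As $nt^2=z^2$, it follows that for $|\xi|\le1/(Kt)$,
\[
|\chi^n-\chi_0^n(1+z^2r)|\le\big(o(\Pi)+O(t^2)\big)\,|\xi|(1+\xi^8)e^{-c\xi^2}.
\]
The function $\chi_0^n(1+z^2r)$ is the transform of a finite signed measure with total mass one and uniformly bounded density. By Lemma~\ref{lem:tools}(a), $G_n(z)$ differs by $o(\Pi)+O(t)$ from the mass that this measure gives to $[0,\infty)$. With $x=w/(z\sigma_t)$, that mass is
\[
\Phi(z\zeta)+\frac{z^2}{t^2}\E\Big[\Phi(z\zeta+x)-\Phi(z\zeta)-\Big(x\phi(z\zeta)+\frac{x^2}2\phi'(z\zeta)\Big)\one\{|w|\le1\}\Big].
\]
Replace $\zeta$ and $\sigma_t$ by one inside the expectation. The integrand changes by $c_tw^3\one\{|w|\le1\}+o(1)\min(w^4,1)$, where $c_t\to0$ is non-random and the $o(1)$ is uniform in $w$. By \eqref{eq:w}, the resulting error is $o(\Pi)$. The lemma now follows from $\phi'(z)=-z\phi(z)$ and
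\[
\Phi(z+w/z)-\Phi(z)=\frac{\phi(z)}z\int_0^we^{-v-v^2/2z^2}\dd v.\qedhere
\]
\end{proof}

\end{document}
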